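\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\grass}{G}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\newcommand{\ceff}{\overline{\operatorname{Eff}}}

\begin{document}

\title[Schubert generation on blow-ups of $\grass(k,n)$]{Schubert generation of effective cones on blow-ups of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14C25, 14M15, 14N15. Secondary: 14C17, 14L30}
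\keywords{Cones of effective cycles, Schubert varieties, blow-ups of Grassmannians}

\begin{abstract}
We show that on the blow-up of $\grass(k,n)$ at $r<n/k+2/3$ general points, the pseudoeffective cones of all dimensions are spanned by exceptional classes and strict transforms of Schubert varieties. The constant $2/3$ is optimal. We determine exactly when all the cones are spanned in this way if $r\le n/k+1$, if $k=2$, or if $n\ge 500k$.
\end{abstract}

\maketitle

\section{Introduction}

Cones of effective cycles of intermediate dimension are known for rather few varieties. Point blow-ups of homogeneous varieties are a natural place to look for examples. Projective spaces were treated by Coskun--Lesieutre--Ottem \cite{clo}, products of lines by Bini--Ugaglia \cite{bu1,bu2}, and Grassmannians by Kopper \cite{kopper}. In this paper we ask how many points of a Grassmannian can be blown up before Schubert varieties cease to account for all effective cycles.

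We work over $\C$. Let $V$ be a vector space of dimension $n$, and let $X=\grass(k,n)$ parameterize its $k$-dimensional subspaces. Put $N=\dim X=k(n-k)$. We exclude projective spaces, so by duality we may assume $2\le k\le n/2$. Let $X_r$ be the blow-up of $X$ at $r$ general points $p_1,\dots,p_r$, which correspond to subspaces $P_1,\dots,P_r\subset V$. We write $\ceff^j(X_r)=\ceff_{N-j}(X_r)$ for the pseudoeffective cone in codimension $j$, where $0<j<N$.

\begin{definition}[\cite{kopper}]
The cone $\ceff^j(X_r)$ is \emph{S-generated} if it is spanned by linear subspaces of the exceptional divisors and strict transforms of Schubert varieties, taken with respect to arbitrary flags.
\end{definition}

Kopper proved that all the cones are S-generated when $r=1$. For $r=2$ he obtained finite generation, with possibly non-transverse intersections of Schubert varieties among the generators \cite[Theorem 3.8]{kopper}, and S-generation for divisors on $\grass(k,2k)$ \cite[Theorem 4.2]{kopper}. His method uses a solvable group with finitely many orbits, and he observed that it does not extend to $d\ge3$ points on $\grass(k,dk)$. Massarenti--Rischter \cite{mr} computed the cone of divisors when $X_r$ is spherical, which forces $r\le3$. Our main result gives S-generation in every dimension for a number of points that grows with $n$.

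\begin{thm*}[\ref{thm:main}]
Suppose that
\begin{equation}\tag{$\ast$}\label{eq:star}
r<\frac nk+\frac23,\qquad\text{or}\qquad k=3\ \text{ and }\ r=\frac{n+2}3 .
\end{equation}
Then $\ceff^j(X_r)$ is S-generated for every $j$.
\end{thm*}

In particular, the intersections in Kopper's two-point theorem are never needed. In most of this range we can also give inequalities for the cones. Put $V_i=P_1+\dots+P_i$. Choose a complete flag $F_\bullet$ containing every $V_i$ and, if $rk>n$, also $V_{r-2}+(P_r\cap V_{r-1})$. Let $\mu_\lambda(i)$ be the multiplicity of the Schubert variety $\Sigma_\lambda(F_\bullet)$ at $p_i$. It is a determinant of binomial coefficients (Lemma \ref{lem:mult}). Let $E_i^{[j]}$ be the class of a linear subspace of the $i$th exceptional divisor that has codimension $j$ in $X_r$.

\begin{thm*}[\ref{thm:explicit}]
Suppose that $r\le n/k+1/2$, or that $r\le n/k+2/3$ and $j\ge3$. Then $\sum_{|\lambda|=j}a_\lambda\sigma_\lambda-\sum_ib_iE_i^{[j]}$ is pseudoeffective if and only if all $a_\lambda\ge0$ and
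\begin{equation}\label{eq:ineq}
\sum_{i\in I}b_i\le\sum_\lambda a_\lambda\bigl(\mu_\lambda(1)+\dots+\mu_\lambda(|I|)\bigr)\qquad\text{for all } I\subset\{1,\dots,r\}.
\end{equation}
\end{thm*}

The bound \eqref{eq:star} is sharp in the following sense.

\begin{thm*}[\ref{thm:converse}]
Assume one of the following: $r\le n/k+1$; $k=2$; $n\ge500k$; or the fractional part of $n/k$ lies outside $[1/3,3/4]$. Then all the cones $\ceff^j(X_r)$ are S-generated if and only if \eqref{eq:star} holds.
\end{thm*}

For instance, the exact bound for $\grass(2,n)$ is $r\le\lceil n/2\rceil$. For three points on an arbitrary Grassmannian, all the cones are S-generated exactly when $n>7k/3$ or $(k,n)=(3,7)$. For the Grassmannians not covered by the last three hypotheses, we do not decide whether S-generation can persist for $r\ge\lfloor n/k\rfloor+2$.

In small dimensions many more points are allowed. Kopper found the exact bound for curves, and the sufficient bound $r\le\binom nk-N$ for surfaces. We extend the exact bound to surfaces and threefolds.

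\begin{prop*}[\ref{prop:low}]
Let $n\ge5$ and $1\le m\le3$, and let the points be very general. Then $\ceff_m(X_r)$ is S-generated if and only if $r\le\deg\grass(k,n)$.
\end{prop*}

The main idea is to degenerate cycles by groups that do \emph{not} fix the points. When a one-parameter subgroup moves one point into another, B\'ezout's theorem shows that the multiplicity lost at the first is regained at the second. For $r\le n/k$ these subgroups, together with a solvable group fixing the points, generate a Borel subgroup of $\gl(V)$. For the last point we also use the geometric shifts and sweeps of Vakil \cite{vakil} and Knutson \cite{knutson}.

\subsection*{Structure of this paper} Section \ref{sec:prelim} collects facts about multiplicities. Section \ref{sec:groups} introduces the degenerations and treats $r\le n/k$. Section \ref{sec:sgen} proves Theorems \ref{thm:explicit} and \ref{thm:main}. Section \ref{sec:examples} constructs cycles outside the span of the Schubert classes, and Section \ref{sec:low} treats cycles of dimension at most three.

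\section{Preliminaries}\label{sec:prelim}

\subsection*{Singularities of Schubert varieties} The Schubert variety $\Sigma_\lambda(F_\bullet)$ consists of the $W\in X$ with $\dim W\cap F_{n-k+i-\lambda_i}\ge i$ for all $i$. Its class is $\sigma_\lambda$. More generally, let $\mathcal V$ be a bundle of rank $n$ on a smooth variety, with a subbundle $\mathcal W$ of rank $k$ and nested subbundles $\mathcal F_i$ of ranks $n-k+i-\lambda_i$. If the corresponding locus has codimension $|\lambda|$, then by Kempf--Laksov \cite{kl} its class is
\begin{equation}\label{eq:kl}
\det\bigl(c_{\lambda_i+l-i}(\mathcal V-\mathcal W-\mathcal F_i)\bigr)_{i,l}.
\end{equation}

For a decomposition $V=P\oplus Q$ with $P\in X$, let $\gamma_{P,Q}(t)$ act by $1$ on $P$ and by $t$ on $Q$. It acts on the chart $\Hom(P,Q)\subset X$ as multiplication by $t$. So a $\gamma_{P,Q}$-invariant cycle is a cone in this chart, and its multiplicity at $P$ is the degree of that cone. This gives a version of the known multiplicity formulas (cf.\ \cite{rz}).

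\begin{lemma}\label{lem:mult}
Let $F_\bullet$ be any flag, $|\lambda|<N$ and $\beta_i=\dim P\cap F_{n-k+i-\lambda_i}$. Then $\mult_P\Sigma_\lambda(F_\bullet)$ is the determinant whose $(i,l)$ entry is the coefficient of $\zeta^{\lambda_i+l-i}$ in $(1-\zeta)^{-\beta_i}$.
\end{lemma}
\begin{proof}
Choose $Q$ so that $F=(P\cap F)\oplus(Q\cap F)$ for each member $F$ of the flag. On $\P\Hom(P,Q)$, apply \eqref{eq:kl} to $\mathcal V=P(-1)\oplus Q$, the tautological graph $\mathcal W\cong P(-1)$, and the subbundles $(P\cap F)(-1)\oplus(Q\cap F)$.
\end{proof}

The varieties $\Sigma_1$, $\Sigma_2$, $\Sigma_{1,1}$ depend on a single subspace $\Phi$, of dimension $n-k$, $n-k-1$, $n-k+1$ respectively. If $m=\dim P\cap\Phi$, their multiplicities at $P$ are
\begin{equation}\label{eq:small}
m,\qquad \binom{m+1}2,\qquad \binom m2 .
\end{equation}
Those of $\Sigma_3$ and $\Sigma_{2,1}$ are $\binom{\beta_1+2}3$ and $\beta_2\binom{\beta_1+1}2-\binom{\beta_1+2}3$.

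\subsection*{Numerical classes and degenerations} For an effective cycle $Z$ on $X$ of class $\sum a_\lambda\sigma_\lambda$, put $b_i(Z)=\mult_{p_i}Z$. Its strict transform has class $\sum a_\lambda\sigma_\lambda-\sum b_i(Z)E_i^{[j]}$. Let $\mathcal S$ be the cone spanned by the $E_i^{[j]}$ and the strict transforms of Schubert varieties. Only finitely many classes occur, so $\mathcal S$ is closed. Hence S-generation holds if and only if the strict transform of every subvariety $Z\subset X$ of codimension $j$ lies in $\mathcal S$. We abbreviate this condition to $Z\in\mathcal S$.

The effective cycles of a given class form a projective Chow variety. Chow forms embed it equivariantly in the projectivization of a finite-dimensional $\gl(V)$-module. The function $(Z,x)\mapsto\mult_xZ$ is upper semicontinuous. By Borel's theorem, a connected solvable group has a fixed point in each nonempty closed invariant set of cycles. If $B$ is the stabilizer of a complete flag $F_\bullet$, then the only $B$-invariant cycle of class $\sum a_\lambda\sigma_\lambda$ is $\sum a_\lambda\Sigma_\lambda(F_\bullet)$. This use of Borel's theorem is standard (cf.\ \cite{fmss}).

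We also need the following classical fact on weak majorization \cite{mo}.

\begin{lemma}\label{lem:major}
Suppose $b_1\ge\dots\ge b_r$ and $b_1+\dots+b_l\le b_1'+\dots+b_l'$ for all $l$. Then $b$ is coordinatewise at most some convex combination of permutations of $b'$.
\end{lemma}

\subsection*{A B\'ezout inequality} We write $\mult_LY$ for the multiplicity of $Y$ at a general point of $L$. The first assertion below appears in \cite[\S2]{clo}.

\begin{lemma}\label{lem:bezout}
Let $Y$ be an effective cycle of dimension $m\ge1$ in a projective space, and let $L$ be the line through two points $y_1,y_2$. Then
\[
\mult_{y_1}Y+\mult_{y_2}Y\le\deg Y+\mult_LY .
\]
If $x\notin L$ is an isolated point of $Y\cap\langle L,x\rangle$, then $\mult_xY$ may be added to the left side.
\end{lemma}
\begin{proof}
We may assume that $Y$ is irreducible and different from $L$. Put $\mu=\mult_LY$. Cutting $Y$ with $m-1$ general hyperplanes through $L$ gives a cycle $\mu L+\Gamma$, where $\Gamma$ does not contain $L$ and $\mult_{y_i}\Gamma\ge\mult_{y_i}Y-\mu$. One more such hyperplane meets $\Gamma$ in $\delta$ points off $L$, counted with multiplicity. Thus
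\[
\deg Y-\mu\ge\mult_{y_1}Y+\mult_{y_2}Y-2\mu+\delta .
\]
On the blow-up along $L$, the number $\delta$ is the intersection number of the strict transform of $Y$ with $m$ members of a base point free system. Take these members general among those containing $\langle L,x\rangle$. Then $x$ is an isolated intersection point. It contributes at least $\mult_xY$, and the other contributions are nonnegative \cite[\S\S12.2, 12.4]{fulton}.
\end{proof}

\section{Group actions that move the points}\label{sec:groups}

In this section $(r-1)k\le n$, so any $r-1$ of the $P_i$ are independent. If $rk\le n$, write $V=P_1\oplus\dots\oplus P_r\oplus P_0$. If $rk>n$, then $r\ge3$, and we put
\[
c=rk-n,\qquad s=k-c .
\]
The kernel of $\bigoplus P_i\to V$ has dimension $c$ and projects isomorphically onto a subspace $C_i$ of each $P_i$. Choose complements, $P_i=C_i\oplus S_i$. Then
\[
V=\bigoplus_{i<r}(C_i\oplus S_i)\oplus S_r,\qquad C_r=(1+\iota_1+\dots+\iota_{r-2})C_{r-1},
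\]
for certain isomorphisms $\iota_a\colon C_{r-1}\to C_a$. Maps between summands are always extended by zero on the other summands. In both cases the ordered configuration is unique up to $\gl(V)$, so every permutation of the points is induced by an automorphism of $X$.

\begin{definition}
An effective cycle $Z'$ \emph{dominates} $Z$ if the two have the same class on $X$ and $\sum_{i\le l}b_i(Z')\ge\sum_{i\le l}b_i(Z)$ for all $l$. A complement $Q$ of $P_a$ is \emph{admissible} if, for some $a'>a$, it contains all $P_i$ with $i\ne a,a'$.
\end{definition}

\begin{prop}\label{prop:collide}
Let $R\subset\gl(V)$ be a connected solvable group fixing all the $p_i$. Every effective cycle $Z$ is dominated by one that is invariant under $R$ and under $\gamma_{P_a,Q}$, for all $a$ and all admissible $Q$.
\end{prop}
\begin{proof}
The cycles dominating $Z$ form a closed set $\mathcal C$. Fix $a<a'$ and a corresponding admissible $Q$, and assume for now that $Q\cap P_{a'}=0$. Put $\gamma=\gamma_{P_a,Q}$. We claim that $Y_0=\lim_{t\to0}\gamma(t)Y$ dominates $Y$, for every effective cycle $Y$.

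The points $p_i$ with $i\ne a'$ are fixed by $\gamma$, so $b_i(Y_0)\ge b_i(Y)$ for these $i$. The points $p_a$ and $p_{a'}$ lie in the chart $\Hom(P_a,Q)$ and span a $\gamma$-invariant line $L$. Let $\overline Y\subset\P^N$ be the closure of the part of $Y$ in this chart. In the chart, $Y_0$ is the cone over the hyperplane section of $\overline Y$ at infinity, so $b_a(Y_0)=\deg\overline Y$. Also $b_{a'}(Y_0)\ge\mult_LY$ by semicontinuity. Lemma \ref{lem:bezout} gives
\[
b_a(Y_0)+b_{a'}(Y_0)\ge b_a(Y)+b_{a'}(Y),
\]
and the claim follows because $a<a'$.

Let $w_a(Y)$ be the largest $\gamma$-weight occurring in the Chow form of $Y$. The increasing filtration by $\gamma$-weights is preserved by the stabilizer of $P_a$. So $w_a$ is independent of $Q$, is invariant under that stabilizer, and does not increase under specialization. The Chow form of $Y_0$ is the component of lowest weight. Thus $w_a(Y_0)\le w_a(Y)$, with equality only if $Y$ is $\gamma$-invariant. For $i<a$ we have $w_i(Y_0)\le w_i(Y)$, since $\gamma$ fixes $p_i$.

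Choose $Y\in\mathcal C$ with $(w_1,\dots,w_{r-1})$ lexicographically minimal. It is then invariant under every $\gamma$ as above. The condition $Q\cap P_{a'}=0$ holds on a dense set of the complements in question, so it can be dropped. Finally, the cycles in $\mathcal C$ invariant under all these subgroups form a nonempty closed $R$-stable set, and Borel's theorem applies.
\end{proof}

If $\pi,\pi'$ are the projections onto $P_a$ along $Q,Q'$, then $\gamma_{P_a,Q}(t)\gamma_{P_a,Q'}(t)^{-1}=1+(t-1)(\pi-\pi')$. The cycle produced by the proposition is therefore invariant under
\begin{equation}\label{eq:unip}
1+\Hom\Bigl(V\big/\textstyle\sum_{i\ne a'}P_i,\;P_a\Bigr)\qquad\text{for all }a<a'.
\end{equation}

\begin{cor}\label{cor:indep}
Let $rk\le n$, and let $F_\bullet$ be a complete flag containing $V_1,\dots,V_r$. Every effective cycle of class $\sum a_\lambda\sigma_\lambda$ is dominated by $\sum a_\lambda\Sigma_\lambda(F_\bullet)$.
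\end{cor}
\begin{proof}
Let $B$ be the stabilizer of $F_\bullet$, and let $R\subset B$ be the subgroup fixing the points. It is generated by Borel subgroups of $\gl(P_0),\dots,\gl(P_r)$ and by $1+\Hom(P_0,V_r)$. Together with the groups \eqref{eq:unip} it generates $B$.
\end{proof}

\begin{cor}\label{cor:dep}
Let $rk>n$. Every effective cycle is dominated by one invariant under the scalings of the summands $P_1,\dots,P_{r-1}$, under Borel subgroups of all the $\gl(S_i)$, under $1+\Hom(S_i,V_{i-1}+C_i)$ for all $i$, and under $1+\C\iota_a$ for all $a\le r-2$.
\end{cor}
\begin{proof}
Let $R$ be generated by the Borel subgroups and the groups $1+\Hom(S_i,C_i)$. The groups \eqref{eq:unip} are $1+\Hom(S_{a'},P_a)$. For $a<r$, the sum $Q$ of the summands other than $P_a$ is admissible, with $a'=r$. This gives the scalings. For $a\le r-2$, the complement $Q'=S_{r-1}+\sum_{i\ne a,r-1}P_i$ is also admissible, and $\pi-\pi'=\iota_a$.
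\end{proof}

\section{S-generation in all dimensions}\label{sec:sgen}

Let $\phi$ be an endomorphism of $V$ with $\phi^2=0$, and let $Z\subset X$ be a subvariety that is not invariant under $1+\C\phi$. Let $\mathcal Z\subset\P^1\times X$ be the closure of the family $(1+\tau\phi)Z$, $\tau\in\C$. Its fiber cycle $Z_\infty$ is the \emph{shift} of $Z$, and its image $\Psi\subset X$ is the \emph{sweep}. Let $\delta$ be the degree of $\mathcal Z\to\Psi$. The next lemma is a local form of Knutson's relation between the equivariant classes of a shift and a sweep \cite{knutson}.

\begin{lemma}\label{lem:shift}
Suppose $Z$ is invariant under $\gamma=\gamma_{P,Q}$, and $\gamma(t)\phi\gamma(t)^{-1}=t^\epsilon\phi$. Then
\[
\mult_PZ-\mult_PZ_\infty=\epsilon\delta\mult_P\Psi .
\]
\end{lemma}
\begin{proof}
The norm of $\tau$ is a rational function on $\Psi$ with divisor $Z-Z_\infty$. Since $\gamma$ acts on $\mathcal Z$ by $(\tau,x)\mapsto(t^\epsilon\tau,\gamma(t)x)$, this function is homogeneous of degree $\epsilon\delta$ on the cone $\Psi\cap\Hom(P,Q)$. Now take degrees.
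\end{proof}

For the next two results assume $rk>n$ and $k\le3s$. The second condition says that $r\le n/k+2/3$, while $k\le2s$ says that $r\le n/k+1/2$. Put
\[
C=C_{r-1},\quad S=S_{r-1},\quad S'=S_r,\quad U=V_{r-2}\oplus C,\qquad\text{so that}\quad V=U\oplus S\oplus S'.
\]
Let $T$ be the torus scaling the summands $P_1,\dots,P_{r-2},C,S,S'$. Let $\cH$ be generated by
\[
T,\qquad 1+\Hom(S\oplus S',U),\qquad 1+\Hom(S',S),\qquad 1+\C\iota_a\quad(a\le r-2).
\]
By Corollary \ref{cor:dep}, every effective cycle is dominated by an $\cH$-invariant one. The point $p'=C\oplus S'$ lies in the $\cH$-orbit of $p_r$. So for $\cH$-invariant cycles we may compute $b_r$ at the $T$-fixed point $p'$.

For $\phi\in\Hom(C,P_a)$, the group $1+\C\phi$ is normalized by $T$ and normalizes the unipotent part of $\cH$. Hence shifts and sweeps by $\phi$ preserve $\cH$-invariance.

\begin{lemma}\label{lem:key}
Assume $k\le2s$ or $j\ge3$. Let $a\le r-2$, and let $\phi\in\Hom(C,P_a)$ be general. Let $Z$ be an $\cH$-invariant subvariety of codimension $j$ that is not invariant under $1+\C\phi$. Then its sweep satisfies
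\[
b_a(\Psi)\ge b_{r-1}(\Psi)+b_r(\Psi).
\]
\end{lemma}
\begin{proof}
A general member $\psi$ of the pencil $\langle\iota_a,\phi\rangle$ is injective, so $(\psi C)^\perp\subset P_a^*$ has dimension $s$. We claim that two general such annihilators span a space of dimension $\min(k,2s)$, and that three span $P_a^*$. These conditions are open, so one example suffices. Write $k=k_1+\dots+k_s$ with the parts as equal as possible, so that $1\le k_i\le3$. Take the pencil of multiplications by a linear form,
\[
\textstyle\bigoplus_i\operatorname{Sym}^{k_i-2}\C^2\longrightarrow\bigoplus_i\operatorname{Sym}^{k_i-1}\C^2 .
\]
The annihilator is spanned by the evaluations at the root of the form, and the claim follows.

Let $Q$ be the sum of the summands other than $P_a$. In the chart $M=\Hom(P_a,Q)$, the variety $\Psi$ is a cone of degree $b_a(\Psi)$. Put $L_\psi=(\psi C)^\perp\otimes Q\subset M$. The orbit of $p'$ under $1+\Hom(S',U\oplus S)$ is dense in $\{W\supset C\}$. Applying $1+\tau\psi$ and letting $\tau\to\infty$, we find that $\Psi$ has multiplicity at least $b_r(\Psi)$ along $\{W\supset\psi C\}$, hence along $L_\psi$. Starting instead from $p_{r-1}$ and $1+\Hom(S,U)$, we get multiplicity at least $b_{r-1}(\Psi)$ at those elements of $L_\psi$ whose $S'$-component is zero.

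Let $\rho$ be the generic rank of $W\to S\oplus S'$. It is the same on $Z$ and on $\Psi$. There are three cases.

\emph{Case 1: $\rho<\min(k,2s)$.} Take general $\psi_1,\psi_2$, and maps $A_1\colon P_a\to S$ and $A_2\colon P_a\to S'$ with kernels $\psi_1C$ and $\psi_2C$. Then $A_1+A_2$ has rank $\min(k,2s)$, so it is not in $\Psi$. Lemma \ref{lem:bezout}, applied to the points $A_1,A_2\in\P M$, gives the inequality.

\emph{Case 2: $\rho=k$.} For general $W\in Z$, the plane $(1+\tau\phi)W$ lies in the orbit of $W$ under $1+\Hom(S\oplus S',U)$. So $Z$ is invariant, contrary to hypothesis.

\emph{Case 3: $\rho=2s<k$.} Here $j\ge3$, so $\Psi$ has codimension at least two. For general $W\in\Psi$, the orbit under $1+\Hom(S\oplus S',U)$ depends only on $W\cap U$. Hence $\Psi$ is $\gl(S\oplus S')$-invariant, and $b_{r-1}(\Psi)=b_r(\Psi)$.

Take four general members of the pencil, with associated spaces $L_1,\dots,L_4$. Put $K=L_3+L_4$, and label the spaces so that $\mult_K\Psi\ge\mult_{L_1+L_2}\Psi$. Let $A_1\in L_1$ and $A_2\in L_2$ be general. The multiplicity of $\Psi$ along $\langle A_1,A_2\rangle$ is $\mult_{L_1+L_2}\Psi$. If this is zero, Lemma \ref{lem:bezout} finishes the proof.

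Otherwise $K\subset\Psi$. Since any three annihilators span $P_a^*$, both $L_1$ and $L_2$ surject onto $M/K$. So $K'=K\oplus\langle A_1,A_2\rangle$ is a general subspace containing $K$ in codimension two. By Bertini's theorem, $\dim\Psi\cap K'\le\dim K$. The projection $\Psi\cap K'\to K$ along $\langle A_1,A_2\rangle$ is therefore generically finite. So a general $x\in K$ gives an isolated point of the intersection of $\P(\Psi\cap M)$ with the plane through $A_1,A_2,x$. The second part of Lemma \ref{lem:bezout} now gives
\[
2b_r(\Psi)+\mult_K\Psi\le b_a(\Psi)+\mult_{L_1+L_2}\Psi ,
\]
which implies the assertion.
\end{proof}

\begin{prop}\label{prop:total}
Assume $k\le2s$ or $j\ge3$. Then every effective cycle $Z$ of codimension $j$ satisfies \eqref{eq:ineq} for $I=\{1,\dots,r\}$.
\end{prop}
\begin{proof}
We may assume that $Z$ is $\cH$-invariant. Suppose it is not invariant under $1+\Hom(C,P_a)$ for some $a\le r-2$, and replace it by its shift under a general $\phi\in\Hom(C,P_a)$. By Lemma \ref{lem:shift}, each component that moves changes $\sum b_i$ by
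\[
\delta\bigl(b_a(\Psi)-b_{r-1}(\Psi)-b_r(\Psi)\bigr),
\]
which is nonnegative by Lemma \ref{lem:key}. The shift adds a positive multiple of the weight of $\phi$ to the $T$-weight of the Chow form. All these weights of $\phi$ are negative on the subgroup scaling $C$, so the process terminates. We may thus assume that $Z$ is also invariant under $1+\Hom(C,V_{r-2})$.

The orbits of $p_{r-1}$ and $p'$ under the enlarged group are dense in $\grass(k,V_{r-1})$ and in $\{W:\dim W\cap U\ge c\}$ respectively. These are also the closures of the orbits of $p_{r-1}$ and $p_r$ under the stabilizer $B$ of the flag $F_\bullet$ of the introduction. So $b_{r-1}(Z)$ and $b_r(Z)$ are generic multiplicities along $B$-stable subvarieties. They do not decrease when we pass to the $B$-fixed point in $\overline{B\cdot Z}$. Hence $b_i(Z)\le\sum a_\lambda\mu_\lambda(i)$ for $i=r-1,r$. Corollary \ref{cor:indep}, applied to $p_1,\dots,p_{r-2}$, bounds the sum of the remaining terms.
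\end{proof}

\begin{thm}\label{thm:explicit}
Suppose that $r\le n/k+1/2$, or that $r\le n/k+2/3$ and $j\ge3$. Then $\ceff^j(X_r)$ is S-generated, and it is defined by the inequalities $a_\lambda\ge0$ and \eqref{eq:ineq}.
\end{thm}
\begin{proof}
The exceptional classes satisfy the inequalities. For strict transforms, we may assume by symmetry that $I=\{1,\dots,l\}$. If $lk\le n$, apply Corollary \ref{cor:indep} to the first $l$ points. Otherwise $l=r$, and Proposition \ref{prop:total} applies.

Conversely, take a class satisfying the inequalities and order the $b_i$ decreasingly. By Lemma \ref{lem:major}, it is a convex combination of permutations of the strict transform of $\sum a_\lambda\Sigma_\lambda(F_\bullet)$, plus nonnegative multiples of the $E_i^{[j]}$.
\end{proof}

In the remaining cases other flags are needed.

\begin{thm}\label{thm:main}
If \eqref{eq:star} holds, then $\ceff^j(X_r)$ is S-generated for every $j$.
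\end{thm}
\begin{proof}
By Theorem \ref{thm:explicit}, we may assume that $j\le2$ and $rk>n$, and that either $2s<k<3s$ or $(k,s)=(3,1)$. Put $h=k-2s$, so that $1\le h\le s<c$. Put $A=S_{r-2}$ and $U_0=V_{r-3}\oplus C_{r-2}$, so that $U=U_0\oplus A\oplus C$.

Given an effective cycle, order its multiplicities decreasingly and apply Corollary \ref{cor:dep} and Lemma \ref{lem:major}. This reduces us to showing that $Z\in\mathcal S$ for subvarieties $Z$ invariant under $\cH$, under $1+\Hom(A,U_0)$, and under a Borel subgroup $B_A\subset\gl(A)$. Let $W\in Z$ be general.

\emph{Case 1: $\dim W\cap U>h$.} This condition defines a Schubert variety of codimension $h+1\ge2$, which must equal $Z$.

From now on $\dim W\cap U=h$. By invariance, $Z$ is the closure of the preimage of a subvariety $Z'\subset\grass(h,U)$ under $W\mapsto W\cap U$.

\emph{Case 2: $W\cap(U_0\oplus C)\ne0$.} This condition defines a Schubert variety of codimension $3s-k+1$. It equals $Z$ unless $k=3$ and $j=2$. In that case $h=1$, the variety $Z'$ is a hypersurface $\{g=0\}\subset\P(U_0\oplus C)$, and $Z$ has class $(\deg g)\sigma_2$.

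Degenerate $g$ to a monomial by a diagonal torus containing $T$. This does not lower the multiplicities at $p_1,\dots,p_{r-1},p'$. It replaces $Z$ by a sum of varieties $\Sigma_2(\Phi)$, where $\Phi\subset U_0\oplus C$ is cut out by a coordinate on one of $P_1,\dots,P_{r-3},C_{r-2},C$. The multiplicities of $\Sigma_2(\Phi)$ at these $r$ points depend only on which summand is used. For the summands $P_i$ and $C$ we can therefore take $\Phi$ to contain $C_1,\dots,C_{r-2}$. Then $\Sigma_2(\Phi)$ has the same multiplicity at $p_r$ as at $p'$, so its contribution lies in $\mathcal S$.

It remains to treat coordinates on $C_{r-2}$. Since $g$ is $T$-homogeneous and invariant under $1+\C\iota_{r-2}$, it is a highest weight vector for the $\mathfrak{sl}_2$ acting on $C_{r-2}\oplus C$. So its degree on $C_{r-2}$ is at most its degree on $C$, and we can pair each coordinate on $C_{r-2}$ with one on $C$. By \eqref{eq:small}, the two varieties in a pair have multiplicities $(6,\dots,6,1,3,3)$ and $(6,\dots,6,3,1,1)$. Their sum has the same class and multiplicities as $\frac23\sum_{i=r-2}^r\Sigma_2(V_{r-3}\oplus P_i)$. Hence $Z\in\mathcal S$.

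\emph{Case 3: $W\cap U$ projects injectively to $A$.} By invariance under $1+\Hom(A,U_0)$, the variety $Z'$ is pulled back from a subvariety $Z''\subset\grass(h,A\oplus C)$. So $Z$ is also invariant under $1+\Hom(C,U_0)$. A Borel subgroup $B_C\subset\gl(C)$ normalizes the group generated by all these invariances, and it fixes $p_1,\dots,p_{r-1},p'$. We may therefore replace $Z$ by the components of a $B_C$-fixed point in $\overline{B_C\cdot Z}$. Components falling under Cases 1 and 2 have been treated, so we may assume that $Z''$ is invariant under $B_A\times B_C$.

Choose coordinates $y_i$ on $A$ and $z_i$ on $C$ whose initial segments span invariant subspaces of the duals. For $0\le i\le h$ put
\[
\Phi_i=\{y_1=\dots=y_i=z_1=\dots=z_{h-i}=0\}\subset U,\qquad D_i=\Sigma_1(\Phi_i).
\]
Then $D_i\cap D_{i+1}=\Sigma_2(\Phi_i\cap\Phi_{i+1})\cup\Sigma_{1,1}(\Phi_i+\Phi_{i+1})$. For $|i-l|\ge2$, the intersection $D_i\cap D_l$ is irreducible. Indeed, the planes meeting $\Phi_i\cap\Phi_l$ have codimension at least three, and the planes containing independent vectors from $\Phi_i$ and $\Phi_l$ form an irreducible family.

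We claim that $Z$ is a Schubert variety or one of these irreducible intersections. This is clear if $Z\subset D_0\cap D_h$. Suppose $Z\not\subset D_0$; the case $Z\not\subset D_h$ is symmetric. A general point of $Z''$ is a graph over the coordinates $z_1,\dots,z_h$. Its orbit is determined by the $s\times h$ matrix expressing the $y_i$ in terms of $z_h,\dots,z_1$, up to triangular row and column operations. Thus $Z''$ corresponds to a matrix Schubert variety, indexed by a permutation of length $j$ \cite{fulton-flags}. A simple transposition gives a leading principal minor, that is, some $D_i$. Two commuting simple transpositions give some $D_i\cap D_l$. Two adjacent ones give a single rank condition on a corner submatrix, hence a Schubert variety in $X$. This proves the claim.

Finally let $|i-l|\ge2$. At each of $p_1,\dots,p_{r-1},p'$, the multiplicity $m(i)$ of $D_i$ is an affine function of $i$, namely $k$, $k-i$ or $s+i$. The $D_i$ are cones in a common chart at that point, so $D_i\cdot D_l$ has multiplicity $m(i)m(l)$. This is at most the multiplicity of $D_u\cdot D_{u+1}$ if $i+l=2u+1$, and at most that of $\frac12(D_{u-1}\cdot D_u+D_u\cdot D_{u+1})$ if $i+l=2u$. These cycles have class $\sigma_1^2$ and are supported on Schubert varieties. Hence $Z\in\mathcal S$.
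\end{proof}

\section{Examples: sharpness of the bound}\label{sec:examples}

Call $(k,n,r)$ \emph{bad} if $\ceff^1(X_r)$ or $\ceff^2(X_r)$ is not S-generated. In the next lemma we assume only $k\ge2$ and $n-k\ge2$. Its last assertion adapts the cone construction of \cite{clo}.

\begin{lemma}\label{lem:cone}
If $(k,n,r)$ is bad, then so are $(n-k,n,r)$, $(k,n,r+1)$ and $(k,n+k,r+1)$.
\end{lemma}
\begin{proof}
The first two assertions follow from duality and from pushing forward along $X_{r+1}\to X_r$. For the third, take $Z\notin\mathcal S$ of codimension at most two. Let $\widehat Z$ be the closure of its preimage under the projection $\grass(k,V\oplus P_0)\dashrightarrow\grass(k,V)$, where $P_0$ is the new point. The projection is a vector bundle outside a locus of codimension $n-k+1\ge3$. So $\widehat Z$ has the same Schubert coefficients as $Z$, and the same multiplicities at general lifts of the $p_i$.

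Near $P_0$, the variety $\widehat Z$ is the cone over the preimage of $Z$ in $\P\Hom(P_0,V)$, where the tautological bundle pulls back to $\mathcal O(-1)^k$. Thus each $\sigma_1$, $\sigma_2$, $\sigma_{1,1}$ in its class contributes $k$, $\binom{k+1}2$, $\binom k2$ to its multiplicity at $P_0$. By \eqref{eq:small} these are the largest multiplicities of the corresponding Schubert varieties, and they are attained only when $\Phi\supset P_0$. So an expression of $\widehat Z$ in $\mathcal S$ could involve only Schubert varieties pulled back from $\grass(k,V)$. It would give $Z\in\mathcal S$, a contradiction.
\end{proof}

The case $k=2$ of the following result is \cite[Proposition 5.3]{kopper}.

\begin{prop}\label{prop:three}
If $0\le3s\le k$ and $(k,s)\ne(3,1)$, then $(k,2k+s,3)$ is bad.
\end{prop}
\begin{proof}
Here $c=k-s\ge2s$ and $n-k=c+2s$. We first bound $b_1+b_2+b_3$ for $\Sigma_1$, $\Sigma_2$ and $\Sigma_{1,1}$. Let $f=\dim\Phi$ and $k'=\min(k,f)$. The numbers $m_i=\dim P_i\cap\Phi$ satisfy $m_i\le k'$ and $m_i+m_l\le f$ for $i\ne l$. The functions \eqref{eq:small} are convex and nondecreasing on nonnegative integers. So the sum is at most the larger of its values at
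\begin{equation}\label{eq:two}
(m_1,m_2,m_3)=(k',f-k',f-k')\quad\text{and}\quad(\lceil f/2\rceil,\lfloor f/2\rfloor,\lfloor f/2\rfloor).
\end{equation}

Identify $C_1\oplus C_2$ with $\C^c\otimes\C^2$, so that $C_i=\C^c\otimes v_i$ for three distinct $v_i\in\P^1$. For $c\ge x\ge y\ge0$ and $v\in\P^1$, put
\[
F_{x,y}(v)=\C^x\otimes v+\C^y\otimes\C^2 .
\]
This is a bundle of rank $x+y$ and degree $y-x$ on $\P^1$. Its fiber meets $P_i$ in dimension $x$ if $v=v_i$, and in dimension $y$ otherwise.

Let $\Sigma_\lambda(v)$ be a Schubert variety defined by such subspaces, and let $Y$ be the pushforward to $X$ of the family over $\P^1$. The class of $Y$ is read off from \eqref{eq:kl}. Apply Lemma \ref{lem:shift} with $P=P_1$, $Q=P_2\oplus S_3$ and $\phi(w\otimes v_1)=w\otimes v_2$. Together with symmetry, it shows that $Y$ has multiplicity
\[
b=\mult_{p_1}\Sigma_\lambda(v_1)-\mult_{p_1}\Sigma_\lambda(v_2)
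\]
at each of the three points. We use the following cycles.

\begin{center}
\def\arraystretch{1.6}
\begin{tabular}{|c|c|c|c|c|}
\hline
Case & $\lambda$ & Flag & Class of $Y$ & $b$\\
\hline\hline
$s\ge2$ & $(3)$ & $F_{c,2s-2}$ & $(c-2s+2)\sigma_2$ & $\binom{c+2}3-\binom{2s}3$\\
\hline
$s=1$, $c\ge3$ odd & $(2)$ & $F_{c,1}$ & $(c-1)\sigma_1$ & $\frac12(c-1)(c+2)$\\
\hline
$s=1$, $c\ge4$ even & $(2,1)$ & $F_{c,1}\subset F_{c,3}$ & $(c-1)\sigma_{1,1}+(c-3)\sigma_2$ & $\frac13(c^3-c)-2$\\
\hline
$s=0$ & $(2,1)$ & $F_{k-1,0}\subset F_{k,1}$ & $(k-1)(\sigma_{1,1}+\sigma_2)$ & $\frac16k(k-1)(2k-1)$\\
\hline
\end{tabular}
\end{center}

In the first row put $g=c-2s+2\ge2$ and $f=c+2s-1$. The first value in \eqref{eq:two} is $\binom{k+1}2+2\binom s2$, and the second is at most $\frac38f(f+2)$. Both are smaller than
\[
\frac{3b}g=\binom{k+1}2+3\binom s2=\frac{3f(f+2)+g^2-1}8 .
\]
In the second row the two values are $c+3$ and $(3c+5)/2$, while $3b/(c-1)=(3c+6)/2$.

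In the third row, the second value is $(c+2)(3c+4)/8$ for both $\sigma_{1,1}$ and $\sigma_2$. This is at most the first values, $\binom{c+1}2+2$ and $\binom{c+2}2$. So $Y\in\mathcal S$ would give $3b\le c^3-2c-5$, whereas $3b=c^3-c-6$.

In the last row the maximum is $\binom k2$ for both classes, and $3b=k(k-1)(k-\frac12)>2(k-1)\binom k2$. In every case $Y\notin\mathcal S$.
\end{proof}

For more points we use divisors. The condition $\dim\Phi\cap P_i\ge m_i$ has codimension $m_i^2$ in $\grass(n-k,V)$. By Kleiman transversality, the multiplicities of a Schubert divisor at general points satisfy
\begin{equation}\label{eq:kleiman}
\textstyle\sum_i m_i^2\le N .
\end{equation}
Let $d$ be the Pl\"ucker degree of $X$. As $\ell\to\infty$ we have $h^0(\mathcal O_X(\ell))\sim d\ell^N/N!$, and vanishing to order at least $t\ell$ at a point imposes at most $(t^N+o(1))\ell^N/N!$ conditions.

\begin{prop}\label{prop:volume}
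Let $n=qk+s$ with $k\ge3$, $0\le s\le3k/4$ and $q\ge500$. Then $(k,n,q+2)$ is bad.
\end{prop}
\begin{proof}
Put $r=q+2$ and $c=k-s\ge k/4$. For a Schubert divisor, the numbers $\rho_i=k-m_i$ are nonnegative integers, and \eqref{eq:kleiman} gives
\[
k(2k+c)\le\textstyle\sum_i(2k\rho_i-\rho_i^2)\le(2k-1)\sum_i\rho_i .
\]
So the integer $\sum\rho_i$ exceeds $k+(c+1)/2$. It follows that
\begin{equation}\label{eq:schub}
\textstyle\sum_im_i\le(r-1)k-\max(2,1+k/8).
\end{equation}

Write $V=P_1\oplus\dots\oplus P_q\oplus P_0$. Decompose $H^0(\mathcal O_X(\ell))$ according to the degrees $\ell w_1,\dots,\ell w_q$ in the coordinates on $P_1,\dots,P_q$. Here $w_i\ge0$ and $\sum w_i\le k$. A section with these degrees vanishes to order $\ell(k-w_i)$ at $p_i$.

For $\theta\in\{1/q,2/q,\dots,1\}$, let $u_i$ be the least nonnegative integer with $qw_i\le u_i+\theta$. The average over $\theta$ of $u_i+\theta-qw_i$ is at most $(q+1)/2q$. So for some $\theta$,
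\[
\sum_{i\le q}\frac{u_i+\theta}q\le k+\frac{q+1}{2q}\le k+0.501 .
\]
For this $\theta$ we have $\sum u_i\le qx$, where $x=k+\frac12$. Put $J=1+\log(k+1)$. The number of such pairs $(\theta,u)$ is at most
\[
q\bigl((x+1)^{x+1}/x^x\bigr)^q\le qe^{qJ},
\]
since $\int_x^{x+1}\log y\,dy\le\log(k+1)$. By the pigeonhole principle there is one pair for which the sections vanishing to order at least $\ell(k-(u_i+\theta)/q)$ at each $p_i$, $i\le q$, form a space of dimension at least $h^0(\mathcal O_X(\ell))/(qe^{qJ})$.

The hook length formula $d=N!/\prod_{i\le k,\,l\le n-k}(i+l-1)$ gives
\[
\frac{\log d}N\ge\log N-1-\frac1{n-k}\int_k^n\log y\,dy\ge\log k-\frac{1+\log q}{q-1}.
\]
Put $t=k\exp(-J/k^2-0.02)$. We have $N\ge(q-1)k^2$, and
\[
\frac{1+\log q+(J+\log2q)/k^2}{q-1}<0.02\qquad\text{for }q\ge500,\ k\ge3 .
\]
Hence $2t^N<d/(qe^{qJ})$. For large $\ell$, some nonzero section in our space therefore vanishes to order at least $t\ell$ at both $p_{q+1}$ and $p_{q+2}$. Its divisor satisfies
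\[
\textstyle\frac1\ell\sum_ib_i\ge(r-1)k-\eta,\qquad\text{where }\eta=0.501+2(k-t).
\]
For $k=3$ we have $\eta<1.99$. For $k\ge4$ we have $\eta\le0.501+2J/k+0.04k$. This is less than $2$ for $4\le k\le8$, and less than $1+k/8$ for $k\ge8$. By \eqref{eq:schub}, the divisor is not in $\mathcal S$.
\end{proof}

\begin{thm}\label{thm:converse}
Assume one of the following: $r\le n/k+1$; $k=2$; $n\ge500k$; or the fractional part of $n/k$ lies outside $[1/3,3/4]$. Then all the cones $\ceff^j(X_r)$ are S-generated if and only if \eqref{eq:star} holds.
\end{thm}
\begin{proof}
One direction is Theorem \ref{thm:main}. Suppose \eqref{eq:star} fails, and write $n=qk+s$ with $0\le s<k$. Then $r\ge q+1$. We use Lemma \ref{lem:cone} repeatedly.

If $3s\le k$ and $(k,s)\ne(3,1)$, then $(k,n,q+1)$ is bad by Proposition \ref{prop:three}. Otherwise $r\ge q+2>n/k+1$, and it suffices to show that $(k,n,q+2)$ is bad.

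If $s>3k/4$, then $(s,2s+(k-s),3)$ is bad by Proposition \ref{prop:three}. Hence so are $(k,k+s,3)$ and $(k,n,q+2)$. If $k=2$, then $s=1$, and it suffices to treat $(2,5,4)$. There \eqref{eq:kleiman} gives $\sum m_i\le4$. On the other hand $4t^6<5=d$ for some $t>1$, so for large $\ell$ there is a divisor of degree $\ell$ with $\sum b_i>4\ell$. The only remaining case is covered by Proposition \ref{prop:volume}.
\end{proof}

\section{Cycles of dimension at most three}\label{sec:low}

The proof below cuts subvarieties by very singular divisors, as in the non-nefness criterion of \cite{bu2}.

\begin{prop}\label{prop:low}
Let $n\ge5$ and $1\le m\le3$, and let the points be very general. Then $\ceff_m(X_r)$ is S-generated if and only if $r\le d$.
\end{prop}
\begin{proof}
A Young diagram with at most three boxes is a hook. So a Schubert variety of dimension $m$ has the form
\[
\{W: F_{k-\alpha}\subset W\subset F_{k+\beta},\ \dim W\cap F_k\ge k-1\},\qquad \alpha+\beta=m+1 .
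\]
In the Pl\"ucker embedding it is a cone with vertex $F_k$, where its multiplicity equals its degree. Since the $P_i$ meet pairwise in zero, it contains at most one $p_i$, unless $k=2$ and it is a quadric cone in $\grass(2,F_4)$. Such a quadric contains at most two of the points, and if it contains two, neither is the vertex. It follows that an effective $m$-cycle $Z$ lies in $\mathcal S$ if and only if $\sum b_i(Z)\le\deg Z$.

For $r\le d$, the divisor $\sigma_1-\sum E_i^{[1]}$ is nef \cite[Proposition 4.5 and Corollary 4.10]{kopper}. Intersecting with its $m$th power gives this inequality.

For $r>d$, we construct subvarieties $Y$ with $\sum b_i(Y)>\deg Y$ in all positive dimensions, starting from $Y=X$. Given such a $Y$ of dimension $e\ge2$, choose $t$ with $t^e<\deg Y/\sum b_i(Y)<t$. Comparing the Hilbert polynomial of $Y$ with its Hilbert--Samuel polynomials at the $p_i$, we find for large $\ell$ a nonzero section of $\mathcal O_Y(\ell)$ vanishing to order at least $t\ell$ at each $p_i\in Y$. The sum of the multiplicities of its divisor is at least $t\ell\sum b_i(Y)$, which exceeds its degree $\ell\deg Y$. So some component has the required property.
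\end{proof}

\end{document}
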